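\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Image}{\operatorname{Image}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Inert}{\mathrm{Inert}_n}
\newcommand{\autn}{\Aut(X_n^{\Z},\sigma_n)}
\newcommand{\autm}{\Aut(X_m^{\Z},\sigma_m)}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\SOn}{\widetilde{\mathcal{O}}_n}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\Cnr}{\mathfrak{C}_{n,r}}
\newcommand{\dd}{\mathfrak{d}}
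\newcommand{\tid}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{The inert subgroup and the Higman--Thompson groups:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belk, Bleak, Cameron and Olukoya identified the automorphism group of the full two-sided shift, taken modulo the shift, with a subgroup $\Ln$ of the group of transducers $\On\cong\Out(G_{n,n-1})$. Olukoya then realised the inert subgroup as an explicit subgroup $\Kn$ of $\Ln$, embedded the automorphism group of every full shift in $\Aut(G_{n,r})$ and $\Out(G_{n,r})$, and extended time reversal from $\Ln$ to $\On$.

We give short proofs of these three theorems, starting from the definitions. The first follows from a formula for the dimension representation in terms of the measure of the image of one state. The second comes from restricting shift automorphisms to a half-line. The third follows from a description of $\On$ in which left and right play the same role.
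\end{abstract}

\section{Introduction}

The article \cite{BBCO} shows that the quotient of $\autn$, the automorphism group of the full two-sided shift on $n$ letters, by the powers of the shift is a subgroup $\Ln$ of a group $\On$ of finite transducers. By \cite{BCMNO}, $\On$ is the outer automorphism group of the Higman--Thompson group $G_{n,n-1}$. Olukoya \cite{O} develops this connection in three theorems, and our aim is to prove them more simply. Throughout, $n\ge2$.

The main theorem concerns the \emph{inert subgroup} $\Inert$, the kernel of Krieger's dimension representation \cite{Krieger,BLR}. Each state of an element of $\Ln$ maps the Cantor space $X_n^{\N}$ onto a finite union of cones of equal length. Let $\Kn$ consist of the elements for which the number of these cones is a power of $n$.

\begin{theorem}\label{thm:inert}
Let $n=p_1^{l_1}\cdots p_s^{l_s}$ be the prime factorisation of $n$, and let $l=\gcd(l_1,\ldots,l_s)$. Then $\Kn$ is a normal subgroup of $\Ln$, and
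\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Kn\cong\Inert$;
\item $\Ln\cong\Kn\rtimes(\Z^{s-1}\times\Z/l\Z)$;
\item $\autn\cong\Kn\rtimes\Z^{s}$.
\end{enumerate}
\end{theorem}

The proof in \cite{O} constructs a homomorphism into the product, over all $k$, of the unit groups of $\Z/(n^k-1)\Z$. It reaches the dimension group through a theory of non-deterministic transducers. We replace both steps by the formula
\[
\dd(T,\alpha)=n^{-\alpha(q)}\,\mu(\Image(q))
\]
for the dimension representation. Here $q$ is any state of $T$, $\alpha$ is an annotation and $\mu$ is the uniform measure. The formula is proved by one averaging argument. It is classical that the dimension representation gives the scaling factor of a measure, and that $\autn\cong\Inert\rtimes\Z^s$ by means of partial shifts; see \cite{BLR,BMT,Kari,Schmieding}. The dimension representation is also used in \cite{BBCO}, to decide when the extension of $\Ln$ by the shift splits. According to \cite{O}, Belk and Bleak have an unpublished proof of the description of $\Kn$, which we have not seen.

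The second theorem is an embedding result.

\begin{theorem}\label{thm:embed}
Let $1\le r<n$ and $m\ge2$. Then $\autm$ embeds in both $\Aut(G_{n,r})$ and $\Out(G_{n,r})$.
\end{theorem}

In \cite{O} this is proved by analysing the loop states of the transducers of marker automorphisms, and then applying the description of $\Aut(G_{n,r})$ in \cite{BCMNO}. We observe instead that a shift automorphism which preserves a half-line normalises $G_{n,r}$, so that no transducers are needed. We still use the conveyor belts of Kim and Roush \cite{KR}, made explicit by Salo \cite{Salo}, and we include that construction in full.

Lastly, reversing sequences induces an automorphism of $\autn$, and hence of $\Ln$.

\begin{theorem}\label{thm:rev}
The automorphism of $\Ln$ induced by reversal extends to an automorphism $\rev{\mathfrak r}$ of $\On$ of order exactly $2$.
\end{theorem}

The proof in \cite{O} reverses the arrows of a transducer and then makes the result deterministic. We show that $\On$ is the group of invertible local substitutions of two-sided words, after which there is nothing to construct. Closely related ideas appear in earlier work. The action on two-sided words is noted in \cite{BBCO}, where $\On$ is characterised by its action on periodic words. Local substitutions are a form of the word block codes of Boyle, Carlsen and Eilers \cite{BCE}. Boyle and Chuysurichay \cite[Section 4]{BC} use reversal to obtain an automorphism of the mapping class group of a shift of finite type.

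Beyond the standard definitions recalled in Section~\ref{sec:prelim}, the only result we use is the Curtis--Hedlund--Lyndon theorem. In particular, we reprove the part of \cite{BBCO} that we need.

Section~\ref{sec:action} describes $\On$ and $\Ln$ by their action on two-sided words. Sections~\ref{sec:hom}, \ref{sec:rev} and \ref{sec:embed} prove Theorems~\ref{thm:inert}, \ref{thm:rev} and \ref{thm:embed} respectively. A reader willing to quote Proposition~\ref{prop:annot} from \cite{BBCO} will find the whole proof of the main theorem in Section~\ref{sec:hom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, shifts and markers}\label{sec:words}

Write $X=X_n=\{0,\ldots,n-1\}$, and write $X^*$ for the set of finite words. The \emph{cone} of a word $w$ is $wX^{\N}$. Its length is $|w|$ and its measure is $\mu(wX^{\N})=n^{-|w|}$. Maps of sequences act on the right and are composed from left to right.

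The shift $\sigma=\sigma_n$ of $X^{\Z}$ is given by $(x\sigma)_i=x_{i-1}$, and $\autn$ is the group of homeomorphisms commuting with it. The Curtis--Hedlund--Lyndon theorem \cite{Hedlund} says that every continuous self-map $\phi$ commuting with $\sigma$ is a \emph{block code}: for some $k$, called a \emph{radius}, $(x\phi)_i$ is a fixed function of $x_{[i-k,i+k]}$.

A \emph{two-sided word} is a $\sigma$-orbit $[x]$, that is, a bi-infinite sequence with no distinguished origin. We write $\Omega$ for the set of two-sided words, and $\ov\phi$ for the map of $\Omega$ induced by a block code $\phi$. The \emph{reversal} $\rho$ is given by $(x\rho)_i=x_{-i}$. It inverts $\sigma$ by conjugation, so it normalises $\autn$ and induces an involution $\ov\rho$ of $\Omega$. The reverse of a finite word $w$ is written $\rev{w}$.

For $t\ge1$, the \emph{markers} of order $t$ are the $2^t$ words
\[
1^{t+1}\,0\,w\,0,\qquad w\in\{0,1\}^t .
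\]
Distinct occurrences of such markers in a sequence are disjoint. Indeed, a non-empty proper suffix of a marker ends in $0$. If it were also a prefix of a marker, it would begin with $1^{t+1}$, and this word occurs in a marker only at the start.

Fix a set $M$ of markers of order $t$, and replace each occurrence of a word of $M$ in a sequence by some word of $M$. \emph{The positions at which words of $M$ occur do not change}, since an occurrence at a new position would be disjoint from every replaced word, and so would have been present already.

\subsection{Transducers}\label{sec:trans}

A \emph{transducer} $T$ consists of a finite set $Q_T$ of states, a transition function $\pi\colon X\times Q_T\to Q_T$ and an output function $\lambda\colon X\times Q_T\to X^*$. Both functions extend to words in the usual way. We require every circuit to have non-empty output, so that long inputs give long outputs. Each state $q$ then induces a continuous map $h_q$ of $X^{\N}$, whose image is denoted $\Image(q)$, and
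\begin{equation}\label{eq:state}
(wz)h_q=\lambda(w,q)\,(z)h_{\pi(w,q)}\qquad(w\in X^*,\ z\in X^{\N}).
\end{equation}

We call $T$ \emph{strongly synchronizing} at level $k$ if, for each $w\in X^k$, the state $q_w=\pi(w,q)$ is independent of $q$. The states $q_w$ form a strongly connected subtransducer $\Core(T)$. The product $T*U$ has state set $Q_T\times Q_U$ and feeds the output of $T$ into $U$, so that $h_{(t,u)}=h_th_u$. If $T$ and $U$ are strongly synchronizing then so is $T*U$, because long inputs give long outputs. \emph{From now on, a transducer is strongly synchronizing and equal to its core.}

A state $q$ has \emph{incomplete response} if the elements of $\Image(q)$ have a non-empty common prefix. A transducer is \emph{minimal} if it has no such state and distinct states induce distinct maps. When there is no incomplete response, \eqref{eq:state} shows that $\lambda(w,q)$ is the longest common prefix of $(wX^{\N})h_q$. Thus $h_q$ determines both $\lambda(w,q)$ and $h_{\pi(w,q)}$. It follows that \emph{a minimal transducer is determined, up to renaming states, by any one of its maps $h_q$}.

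We recall the minimisation procedure of \cite{GNS}, for a transducer $T$ whose maps $h_q$ are injective. Let $c_q$ be the longest common prefix of $\Image(q)$. Replace $\lambda$ by the function $\lambda'$ satisfying
\begin{equation}\label{eq:min}
c_q\,\lambda'(w,q)=\lambda(w,q)\,c_{\pi(w,q)},
\end{equation}
which deletes the prefix $c_q$ from every value of $h_q$. Then identify states inducing the same map. The result is a minimal transducer $T^{\min}$. A non-empty word labels exactly one circuit in each of $T$ and $T^{\min}$, and by \eqref{eq:min} these circuits have outputs of equal length.

\subsection{Groups of transducers}

Let $\SOn$ be the monoid of minimal transducers all of whose maps $h_q$ are injective with clopen image \cite{BCMNO,BBCO}. Its product is $TU=\Core(T*U)^{\min}$, and its identity $\tid$ is the one-state transducer which copies its input. We define:
\begin{itemize}
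\item $\On$ to be the group of units of $\SOn$;
\item $\Ln$ to be the set of $T\in\On$ such that $|\lambda(w,q)|=|w|$ whenever $\pi(w,q)=q$;
\item $\Kn$ to be the set of $T\in\Ln$ such that $\mu(\Image(q))\in\{n^j:j\in\Z\}$ for some state $q$.
\end{itemize}
The last condition says that, when $\Image(q)$ is written as a disjoint union of cones of equal length, their number is a power of $n$. This is the definition in \cite[Section 3.1]{O}. Proposition~\ref{prop:formula} will show that the choice of $q$ is immaterial.

\section{An action on two-sided words}\label{sec:action}

\subsection{On \texorpdfstring{$\On$}{On}}

\begin{definition}
A map $F\colon\Omega\to\Omega$ is \emph{local} if there is a \emph{rule} $f\colon X^{k+1}\to X^*$, for some $k$, such that for every $x\in X^{\Z}$ the concatenation
\[
\cdots f(x_{[-k-1,-1]})\,f(x_{[-k,0]})\,f(x_{[-k+1,1]})\cdots
\]
is infinite in both directions and represents $[x]F$. Let $\Gamma_n$ be the set of local bijections with local inverse.
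\end{definition}

Let $T$ be a transducer, synchronizing at level $k$. Each $x\in X^{\Z}$ labels a unique bi-infinite path in $T$, whose state before reading $x_i$ is $q_i=q_{x_{[i-k,i-1]}}$. Concatenating the outputs along this path defines a map $\ov T$ of $\Omega$. This map is local, with rule $f(wa)=\lambda(a,q_w)$.

Conversely, a rule $f$ defines a transducer with state set $X^k$: on reading $a$ in state $w$, it writes $f(wa)$ and moves to the suffix of $wa$ of length $k$. So \emph{the local maps are exactly the maps $\ov T$}.

The transducer $\Core(T*U)$ induces $\ov T\,\ov U$, so $\Gamma_n$ is a group. Also $T^{\min}$ induces $\ov T$, because \eqref{eq:min} only moves the points at which the two-sided output is cut into pieces.

\begin{lemma}\label{lem:rigid}
Suppose that $\ov T=\ov U$ and that this map is surjective. Then there are states $t$ of $T$ and $u$ of $U$, and a word $w$, such that either $(z)h_t=w\,(z)h_u$ for all $z$, or $(z)h_u=w\,(z)h_t$ for all $z$.
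\end{lemma}

\begin{proof}
Choose $x$ such that $[x]\ov T$ is not eventually periodic to the left. On reading $\ldots x_{-2}x_{-1}$, let $T$ and $U$ write the left-infinite words $y$ and $y'$, and reach the states $t$ and $u$. For $z\in X^{\N}$, consider the sequences $y\,.\,(z)h_t$ and $y'.\,(z)h_u$, indexed so that position $0$ follows the dot. They represent the same two-sided word, so the first is the image of the second under some $\sigma^j$.

In particular $y_i=y'_{i-j}$ for all sufficiently negative $i$. Two different values of $j$ would make $y$ eventually periodic, so $j$ does not depend on $z$. Take $w$ to be the last $j$ letters of $y'$ if $j\ge0$, and the last $-j$ letters of $y$ otherwise.
\end{proof}

\begin{theorem}\label{thm:local}
The map $T\mapsto\ov T$ is an isomorphism from $\On$ to $\Gamma_n$. Moreover, $T^{\min}\in\On$ for every transducer $T$ with $\ov T\in\Gamma_n$.
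\end{theorem}

\begin{proof}
The map is multiplicative on $\SOn$, so it takes $\On$ into $\Gamma_n$. Suppose that $T,U\in\SOn$ induce the same surjection. Neither has incomplete response, so the word in Lemma~\ref{lem:rigid} is empty. Hence $h_t=h_u$, and so $T=U$. This proves injectivity.

Now let $T$ and $U$ be any transducers inducing mutually inverse maps. Apply Lemma~\ref{lem:rigid} to $\Core(T*U)$ and $\tid$. Since $\tid$ has no incomplete response, we obtain a state $(t,u)$ and a word $w$ with
\[
(z)h_th_u=wz\qquad\text{for all }z\in X^{\N}.
\]
Thus $h_t$ is injective. By \eqref{eq:state} and strong connectivity, every state of $T$ induces an injection. By symmetry the same holds for $U$.

It follows that $\Image(t)=(wX^{\N})h_u^{-1}$, which is clopen. So $h_t$ is a homeomorphism onto a clopen set, and takes cones to clopen sets. By \eqref{eq:state} again, every state of $T$ has clopen image, and by symmetry so does every state of $U$. Therefore $T^{\min},U^{\min}\in\SOn$. Their products, in either order, induce the identity, and so equal $\tid$ by the first paragraph. Hence $T^{\min}\in\On$, which also proves surjectivity.
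\end{proof}

\subsection{On \texorpdfstring{$\Ln$}{Ln}}

Let $T\in\Ln$. The weights $|\lambda(a,q)|-1$ sum to zero round each circuit of the strongly connected graph of $T$. Summing them along paths from a fixed state therefore gives an \emph{annotation}, that is, a function $\alpha\colon Q_T\to\Z$ with
\[
\alpha(\pi(a,q))=\alpha(q)+|\lambda(a,q)|-1 .
\]
For $x\in X^{\Z}$, write the word $\lambda(x_i,q_i)$ in the interval $[\,i+\alpha(q_i),\ i+1+\alpha(q_{i+1})\,)$. These intervals tile $\Z$, so this defines a block code $(T,\alpha)$ which induces $\ov T$. Note that $(T,\alpha+j)=(T,\alpha)\sigma^j$.

The following result is from \cite{BBCO}. Theorem~\ref{thm:local} gives a short proof.

\begin{proposition}\label{prop:annot}
The maps $(T,\alpha)$ with $T\in\Ln$ are exactly the elements of $\autn$. The map $(T,\alpha)\mapsto T$ is a homomorphism onto $\Ln$ with kernel $\gen\sigma$.
\end{proposition}

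\begin{proof}
If $\phi\in\autn$, then $\ov\phi\in\Gamma_n$ has a rule whose values are single letters. The transducer of this rule preserves length round circuits, so its minimisation $T_\phi$ lies in $\Ln$. By Theorem~\ref{thm:local}, $\phi\mapsto T_\phi$ is a homomorphism into $\On$. If $\ov\phi$ is trivial, then $\phi$ agrees with some $\sigma^j$ on a dense orbit, and so $\phi=\sigma^j$. Thus the kernel is $\gen\sigma$.

Conversely, let $\phi=(T,\alpha)$ with $T\in\Ln$. As $\phi$ permutes the $\sigma$-orbits, it is surjective. Suppose that $x\phi=y\phi$ with $x\ne y$. Then $y=x\sigma^j$ for some $j\ne0$, so $\sigma^j$ fixes $x\phi$. The injection $\ov T$ maps the finite set of orbits of points fixed by $\sigma^j$ into itself, and hence onto itself. So $\sigma^j$ also fixes $x$, a contradiction.

Thus $\phi\in\autn$ and $T_\phi=T$. Any other automorphism with image $T$ is of the form $\phi\sigma^j=(T,\alpha+j)$.
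\end{proof}

\section{A homomorphism and the dimension group}\label{sec:hom}

For $x\in X^{\Z}$, the set $\{y : y_j=x_j\text{ for all }j<i\}$ is an \emph{$i$-ray}. A \emph{beam} is a finite union of rays. An $i$-ray is a disjoint union of $n$ $(i+1)$-rays, so for large $i$ a beam $B$ is a disjoint union of $i$-rays. If there are $c$ of them, the \emph{mass} $\nu(B)=cn^{-i}$ is independent of $i$. Mass is additive on disjoint beams.

We recall Krieger's construction for the full shift \cite{Krieger,BLR}. Two beams are equivalent if, for some $i$, they consist of the same number of $i$-rays; that is, if they have the same mass. The classes generate the \emph{dimension group}, which $\nu$ identifies with $\Z[1/n]$. The \emph{dimension representation} is the action given by $B\mapsto B\phi$. So $\Inert$ consists of the automorphisms which preserve the mass of every beam.

\begin{proposition}\label{prop:formula}
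Let $\phi=(T,\alpha)\in\autn$. The number
\begin{equation}\label{eq:formula}
\dd(\phi)=n^{-\alpha(q)}\,\mu(\Image(q))
\end{equation}
is independent of the state $q$. For every beam $B$, the set $B\phi$ is a beam of mass $\dd(\phi)\nu(B)$.
\end{proposition}

\begin{proof}
Write $d_q$ for the right-hand side of \eqref{eq:formula}. Let $R$ be an $i$-ray, and let $q$ be the state which $T$ reaches on reading its fixed coordinates. The elements of $R\phi$ have prescribed coordinates before position $i+\alpha(q)$, followed by an arbitrary element of the clopen set $\Image(q)$. Hence $R\phi$ is a beam, and
\[
\nu(R\phi)=n^{-i-\alpha(q)}\mu(\Image(q))=d_q\,\nu(R).
\]
Let $T$ be synchronizing at level $k$, and split $R$ into its $n^k$ $(i+k)$-rays. These lead to the states $q_w$ with $w\in X^k$, and they have disjoint images. Therefore
\[
d_q=n^{-k}\sum_{w\in X^k}d_{q_w}.
\]
The right-hand side does not involve $q$, and every state is reached by some ray. So $d_q$ is constant, and the statement about beams follows by additivity.
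\end{proof}

Thus $\dd$ is a homomorphism with kernel $\Inert$, and $\dd(\sigma)=1/n$. Both $\dd(\phi)$ and its reciprocal $\dd(\phi^{-1})$ lie in $\Z[1/n]$. So $\dd$ takes values in the multiplicative group $P=\gen{p_1,\ldots,p_s}\cong\Z^s$.

\begin{proof}[Proof of Theorem~\ref{thm:inert}]
By \eqref{eq:formula}, $T\in\Kn$ if and only if $\dd(T,\alpha)$ is a power of $n$, that is, if and only if $(T,\alpha)\in\Inert\gen\sigma$. Since $\Inert\cap\gen\sigma=1$, the homomorphism of Proposition~\ref{prop:annot} maps $\Inert$ isomorphically onto $\Kn$. This proves (a), and shows that $\Kn$ is a normal subgroup of $\Ln$.

Identify $X_n$ with $\prod_i X_{p_i}^{l_i}$. Concatenating components identifies $X_n^{\Z}$ with $\prod_i X_{p_i}^{\Z}$. Let $\tau_i$ shift the $i$th factor by one place and fix the others. The $\tau_i$ commute, and $\sigma=\tau_1^{l_1}\cdots\tau_s^{l_s}$, so they lie in $\autn$. Now $\tau_i$ takes a $0$-ray onto one of $p_i$ equal parts of a $0$-ray, so $\dd(\tau_i)=1/p_i$. Hence $\dd$ maps $A=\gen{\tau_1,\ldots,\tau_s}$ isomorphically onto $P$, and
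\[
\autn=\Inert\rtimes A .
\]
This proves (c). Factoring out the central subgroup $\gen\sigma\le A$ gives
\[
\Ln\cong\Kn\rtimes\big(\Z^s/\gen{(l_1,\ldots,l_s)}\big).
\]
The vector $(l_1,\ldots,l_s)$ is $l$ times a member of a basis of $\Z^s$, and (b) follows.
\end{proof}

In \cite{O}, a ray fixes a right tail rather than a left one. The beams are then the sets $B\rho$, and the scaling factor of $\phi$ is $\dd(\rho\phi\rho)$. The next lemma shows that the two conventions give the same inert subgroup. It is a version of the classical identity for Welch indices \cite{Hedlund,Kari}.

\begin{lemma}
For every $\phi\in\autn$ we have $\dd(\phi)\,\dd(\rho\phi\rho)=1$.
\end{lemma}

\begin{proof}
For beams $B,C$ and all large $N$,
\[
|B\cap C\rho\sigma^N|=n^{N+1}\nu(B)\nu(C).
\]
Indeed, for an $i$-ray and a $j$-ray the free coordinates are those in $[i,N-j]$, and both sides are additive. The bijection $\phi$ carries this intersection onto the corresponding one for the beams $B\phi$ and $C(\rho\phi\rho)$.
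\end{proof}

\section{Reversing words}\label{sec:rev}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
If $F$ is local with rule $f$, then $\ov\rho F\ov\rho$ is local, with the rule that sends $w$ to the reverse of $f(\rev{w})$. So conjugation by $\ov\rho$ is an automorphism of $\Gamma_n$ whose square is trivial. By Theorem~\ref{thm:local} it defines an automorphism $\rev{\mathfrak r}$ of $\On$. This sends $T_\phi$ to $T_{\rho\phi\rho}$, so it extends the given automorphism of $\Ln$.

To see that $\rev{\mathfrak r}$ is non-trivial, let $\phi$ exchange the markers $11000$ and $11010$ wherever they occur. By Section~\ref{sec:words}, $\phi$ is an involution in $\autn$. Let $\xi$ be the two-sided word $\cdots0\,1101\,0\cdots$. Then
\[
\xi\,\ov\phi\,\ov\rho=\cdots0\,11\,0\cdots\qquad\text{and}\qquad
\xi\,\ov\rho\,\ov\phi=\cdots0\,101101\,0\cdots,
\]
so $\ov\phi$ does not commute with $\ov\rho$.
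\end{proof}

\begin{remark}
The automorphism in \cite{O} is characterised by the fact that it conjugates the action of $\On$ on periodic words by reversal. It is therefore the automorphism constructed here.
\end{remark}

\section{Half-lines, markers and embeddings}\label{sec:embed}

Let $\Cnr=\{\dot1,\ldots,\dot r\}\times X^{\N}$. A \emph{rooted word} is a dotted symbol followed by a word of $X^*$. The group $G_{n,r}$ consists of the homeomorphisms of $\Cnr$ which, on a neighbourhood of each point, replace one fixed rooted prefix by another.

Let $R_0=\{x\in X^{\Z}:x_i=0\text{ for all }i<0\}$, which we identify with $X^{\N}$. Let $S_n$ be the subgroup of $\autn$ consisting of those $\phi$ with $R_0\phi=R_0$. Each $\phi\in S_n$ defines a homeomorphism $\phi^+$ of $\Cnr$ by $\dot az\mapsto\dot a(z\phi)$, and $\phi\mapsto\phi^+$ is a homomorphism.

\begin{lemma}\label{lem:halfline}
Each $\phi^+$ normalises $G_{n,r}$, and the resulting homomorphisms from $S_n$ to $\Aut(G_{n,r})$ and to $\Out(G_{n,r})$ are injective.
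\end{lemma}

\begin{proof}
Let $k$ be a radius of $\phi$. For $y\in X^{\N}$, let $y\Phi$ be the result of applying the block rule of $\phi$ to $y_{[0,2k]},y_{[1,2k+1]},\ldots$ in turn. If $u$ is a rooted word and $w\in X^{2k}$, then
\[
(uwz)\phi^+=u'\,(wz)\Phi\qquad(z\in X^{\N}),
\]
where the rooted word $u'$ depends only on $u$ and $w$.

Let $g\in G_{n,r}$. The cones on which $g$ has the form $uwz\mapsto vwz$, with $|w|=2k$, cover $\Cnr$. On the image of such a cone under $\phi^+$, which is open, the map $(\phi^+)^{-1}g\phi^+$ replaces the prefix $u'$ by $v'$. So this conjugate lies in $G_{n,r}$. The same applies to $\phi^{-1}$, and so $\phi^+$ normalises $G_{n,r}$.

A non-trivial homeomorphism moves some cone off itself, and so fails to commute with a non-trivial element of $G_{n,r}$ supported in that cone. Hence, if $\phi^+$ induces an inner automorphism, then $\phi^+\in G_{n,r}$. In that case there are rooted words $u,v$ with $(uz)\phi^+=vz$ for all $z$. Choose $z$ to contain every word infinitely often, and let $x\in R_0$ correspond to $uz$. With $j=|v|-|u|$, the sequences $x\phi$ and $x\sigma^j$ agree in all large positions. So the block codes $\phi$ and $\sigma^j$ are equal. Since $R_0\phi=R_0$, we have $j=0$ and $\phi=1$.
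\end{proof}

The next lemma uses the conveyor belt construction of \cite{KR,Salo}. Our only addition is to note that it preserves $R_0$.

\begin{lemma}\label{lem:belt}
For every $m\ge2$, the group $\autm$ embeds in $S_n$.
\end{lemma}

\begin{proof}
Choose a set $M$ of $m^2$ markers of the same order, and let $L$ be their length. Label them bijectively by $X_m\times X_m$, so that each has a \emph{top} letter and a \emph{bottom} letter. For $x\in X_n^{\Z}$, let $J$ be the set of positions at which a word of $M$ begins. The \emph{cells} of $x$ are the pairs $(i,+)$ and $(i,-)$ with $i\in J$. They carry, respectively, the top and bottom letters of the marker at $i$. Define a permutation $\theta$ of the cells by
\[
(i,+)\theta=\begin{cases}(i+L,+)&\text{if }i+L\in J,\\(i,-)&\text{otherwise,}\end{cases}
\qquad
(i,-)\theta=\begin{cases}(i-L,-)&\text{if }i-L\in J,\\(i,+)&\text{otherwise.}\end{cases}
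\]
Thus $\theta$ moves right along the top of each run of adjacent markers and left along the bottom, turning at any ends. For a cell $e$, let $x^e\in X_m^{\Z}$ be the sequence whose $j$th term is the letter carried by $e\theta^j$.

Given $\phi\in\autm$, define $x\hat\phi$ by changing the markers of $x$ so that each cell $e$ carries the letter $(x^e\phi)_0$. This is a block code, since $\theta$ moves a cell by at most $L$ places. By Section~\ref{sec:words}, $x\hat\phi$ has the same set $J$ as $x$, and so the same permutation $\theta$. As $\phi$ commutes with the shift,
\[
(x\hat\phi)^e=x^e\phi\qquad\text{for every cell }e.
\]
Hence $\phi\mapsto\hat\phi$ preserves products and the identity, and so is a homomorphism into $\autn$. It is injective, because every element of $X_m^{\Z}$ is the top row of a bi-infinite run of markers.

Finally, markers begin with $1$, so in a point of $R_0$ they occupy only non-negative positions. Thus $\hat\phi$ and its inverse both map $R_0$ into itself.
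\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Compose the embeddings of Lemmas~\ref{lem:belt} and \ref{lem:halfline}.
\end{proof}

\begin{remark}
It is also shown in \cite{O} that $\autm$ embeds in the subgroup $\mathcal D_n\le\Kn$ of transducers for which $h_q$ is a homeomorphism at every state $q$ with a loop. Our embedding has this property too. A letter changed by $\hat\phi$ has the word $10$ somewhere to its left, so $\hat\phi$ preserves every $0$-ray whose fixed tail is constant. By the description of $R\phi$ in the proof of Proposition~\ref{prop:formula}, each loop state of $T_{\hat\phi}$ has a cone as its image. By minimality, this cone is $X^{\N}$.
\end{remark}

\end{document}
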